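# The Averaged Metric Determinant as a Well-Posed Time in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbashov, Pervushin, Zakharov and Zinchuk took the spatial average of the logarithm of the metric determinant as the time of a Hamiltonian reduction of general relativity, and found the associated potentials to first order. Their slicing is the inverse mean curvature flow, which is ill posed in the direction of expansion. We keep their time and add a curvature term to the condition on the local volume element. On any closed 3-manifold, the energy constraint then has exactly one expanding solution for every value of the gravitational momenta. The reduced energy and the lapse are positive, and the evolution is well posed in both directions. Every slice with $\operatorname{tr}K>|K|$ is covered, and in asymptotically de Sitter spacetimes the time runs to infinity.

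## 1. Introduction

Cosmological perturbation theory begins by splitting a scale factor off the metric [1]. Barbashov, Pervushin, Zakharov and Zinchuk [2] did this without adding a variable, by defining the scale factor through the mean logarithm of the spatial determinant. They obtained a square-root reduced energy and two scalar potentials, computed to first order. Square-root Hamiltonians of this kind were developed further by Ó Murchadha, Soo and Yu [3] and by Arbuzov and Pavlov [4].

In [2] and [4] the product of the lapse and the mean curvature is constant on each slice, so the slices move by inverse mean curvature. This flow is parabolic in the direction of contraction [5]. In the direction of expansion it is a backward heat equation, as Rendall pointed out [6]. Its linearization also appears in the uniform e-fold gauge of inflation [7].

The established nonperturbative reductions use other slicings. York's time [8], and the volume time derived from it [9], require constant mean curvature. With a positive cosmological constant, the resulting constraint equation can have several solutions [10]. Other reductions read the time from the matter [11].

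Here we construct an exact reduction with the time of [2] and a slicing condition that involves only the spatial metric. Theorem 1 solves the energy constraint for arbitrarily large momenta. Theorem 2 gives a positive lapse and evolution in both directions. Theorem 3 gives existence for all late times. We know of no earlier intrinsic-time reduction with these properties.

Several ideas are borrowed. Regularizing a backward heat equation by a pseudo-parabolic one goes back at least to Showalter [12]. Ellipticity comes from definiteness of the gravitational momentum, as in the thin sandwich problem [13]. The a priori estimates follow the usual scheme for Hessian equations [14], and the comoving frame is that of [11].

## 2. Scale factor and reduced energy

Let $M$ be a closed connected 3-manifold with a fixed smooth volume element $d^3x$, and let $\langle\cdot\rangle$ be the average over $d^3x$. All data are smooth and $8\pi G=1$. An integral with no measure shown is taken with $d\mu=\sqrt g\,d^3x$. The extrinsic curvature is defined by $\dot g=2NK+\mathcal L_\beta g$. We write
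$$
H=\operatorname{tr}K,\qquad P=Hg-K,\qquad \sigma_2(K)=\tfrac12(H^2-|K|^2),
$$
and $\hat k=k-(\operatorname{tr}k)g$ for any symmetric tensor $k$. The ADM action is
$$
\int dt\,d^3x\,\big[\pi\cdot\dot g+p_F\dot F+\sqrt g\,(N\mathcal C+\beta\cdot J)\big],\qquad \pi=\tfrac12\sqrt g\,\hat K,
$$
where $\mathcal C=\sigma_2(K)+R/2-\rho$ and $J=\operatorname{div}\hat K-j$. The matter fields $F$ are minimally coupled, so $\rho$ and $j$ do not depend on $K$. The cosmological constant is included in $\rho$.

We treat two frames of reference together.

**Normal frame.** The shift is zero and, as in [2], the momentum constraints $J=0$ are retained. This frame allows any matter, and vacuum. The quantities $e,\varrho,V$ introduced next are set to zero.

**Comoving frame.** Besides $F$ there is a perfect fluid with rest energy density $e(n)=n^{1+\kappa}$, $0\le\kappa<1$, and the coordinates label its particles. Put $\beta=-NV$ and $\nu=n_0(x)/\sqrt g$, where $n_0>0$ is the coordinate particle density. The fluid Lagrangian is $-N\sqrt g\,e(\nu\sqrt{1-|V|^2})$. Eliminating $V$ removes the momentum constraints and subtracts from $\mathcal C$ the function
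$$
\varrho(\nu,J)=\max_{|V|<1}\Big[V\cdot J+e\big(\nu\sqrt{1-|V|^2}\big)\Big].
$$
The bracket is strictly concave in $V$, and its gradient blows up at $|V|=1$. Hence $\varrho$ is smooth and convex in $J$, and
$$
\partial_J\varrho=V,\qquad \max(e(\nu),|J|)\le\varrho\le e(\nu)+|J|,\qquad |\partial_\nu\varrho|\le(1+\kappa)\nu^\kappa. \tag{1}
$$

In both frames the energy constraint is
$$
\mathcal C=\sigma_2(K)+\tfrac12R-\rho-\varrho=0. \tag{2}
$$
It implies $\sigma_2(K)\ge U$, where $U=\rho+e(\nu)-R/2$. Whenever $\sigma_2>0$ and $H>0$, we have
$$
H^2\ge3\sigma_2,\qquad |K|<H,\qquad \operatorname{tr}P=2H,\qquad P\ge(\sigma_2/H)\,g. \tag{3}
$$
The last inequality follows from $H-|K|=2\sigma_2/(H+|K|)$.

The scale factor is that of [2]:
$$
\log a=\tfrac13\langle\log\sqrt g\rangle,\qquad g=a^2\gamma. \tag{4}
$$
Fix a coordinate length $\ell>0$. Our slicing condition is
$$
w\sqrt\gamma=q,\qquad w=1+\tfrac14\ell^2R(\gamma), \tag{5}
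$$
where $q$ is an unspecified spatial constant. We work on the open set defined by two conditions:

- **(A)** All sectional curvatures satisfy $\ell^2|\sec\gamma|<1/20$.
- **(B)** $U>0$ in the normal frame, and $U>12\,|d\log w|_g^2$ in the comoving frame.

Neither condition involves the gravitational momentum.

Condition (5) fixes the conformal factor. Let $\gamma$ obey (5) and (A), so that $w>0$. Suppose $u^4\gamma$ obeys (5) with constant $q'$, and $\langle\log u\rangle=0$. Then
$$
-2\ell^2\Delta_\gamma u+(w-1)u+u^5=(q'/q)\,w/u .
$$
If $q'\ge q$, the minimum of $u$ cannot be below 1. If $q'\le q$, its maximum cannot exceed 1. In either case $\langle\log u\rangle=0$ forces $u=1$.

The linearized operator $-2\ell^2\Delta_\gamma+2w+4$ has a positive inverse, so the linearized conditions determine $(\delta u,\delta q)$ uniquely. By the implicit function theorem, the allowed metrics $\gamma$ are smoothly parametrized by an open set of unimodular metrics $\bar\gamma=(\sqrt g)^{-2/3}g$.

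To find the conjugate momentum, put $L=a\ell$ and
$$
S=\operatorname{Ric}-\tfrac14Rg,\qquad B=g+L^2S,\qquad \mathcal Tf=fB-L^2\nabla^2f .
$$
With $G$ the spatial Einstein tensor,
$$
\widehat{\mathcal Tf}=-2fg+L^2(fG-\nabla^2f+g\Delta f).
$$
The Bianchi identity and the variation of $\int fR$ give
$$
\operatorname{tr}\mathcal Tf=(2+w)f-L^2\Delta f,\qquad
\operatorname{div}\widehat{\mathcal Tf}=-2w\,df,\qquad
\delta\!\int fw=-\tfrac14\int\widehat{\mathcal Tf}\cdot\delta g, \tag{6}
$$
where $f$ and $L$ are fixed in the variation.

By (5), $w\,d\mu$ is a constant multiple of $d^3x$. A variation $\delta g$ therefore preserves $a$ and (5) exactly when $\int\hat k\cdot\delta g=0$ for all $k$ in
$$
\mathcal N=\{\lambda wg+\mathcal Tf:\ \lambda\in\mathbb R,\ \langle f\rangle=0\}.
$$
Every symmetric tensor has a unique decomposition
$$
K=A+\lambda wg+\mathcal Tf,\qquad \operatorname{tr}A=0,\quad\langle f\rangle=0. \tag{7}
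$$
Indeed, the trace gives $(2+w-L^2\Delta)f=H-3\lambda w$. This operator has a positive inverse, so $\langle f\rangle$ is a strictly decreasing affine function of $\lambda$.

Now insert (7) and $\delta g=2g\,\delta\log a+a^2\delta\gamma$ into the symplectic potential. The part of $K$ in $\mathcal N$ annihilates $\delta\gamma$, and we obtain
$$
\int\pi\cdot\delta g\,d^3x=\int\bar\pi\cdot\delta\bar\gamma\,d^3x-E\,\delta\log a, \tag{8}
$$
$$
\bar\pi^{ij}=\tfrac12(\sqrt g)^{5/3}A^{ij},\qquad E=2\int H .
$$
The reduced energy $E$ is thus twice the total mean curvature. It becomes a function of the reduced variables once (2) is solved for the number $\lambda$ and the potential $f$.

**Theorem 1.** *Let $(a,\bar\gamma,F,p_F)$ satisfy (A) and (B). For every traceless $\bar\pi$ there is exactly one pair $(\lambda,f)$, with $\langle f\rangle=0$, for which (7) solves (2) with $H>0$. It is smooth and depends smoothly on the data, and*
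$$
E\ge2\int\sqrt{3U}>0 .
$$
*Every initial data set with $H>0$ and $U>0$ arises in this way for suitable $\ell$ and $d^3x$. In the normal frame these two inequalities say exactly that $H>|K|$.*

## 3. Potential perturbations to all orders

We prove Theorem 1, first for fixed $\lambda$ and without the condition $\langle f\rangle=0$. Regard $K$ as an endomorphism and take derivatives with the metric $L^{-2}g$, which sets $L=1$. The constraint becomes
$$
\sigma_2(K)=\Psi(x,df),\qquad K=K_0+fB-\nabla^2f, \tag{9}
$$
with $K_0=A+\lambda wg$.

In the normal frame $\Psi=U(x)$. In the comoving frame, (6) gives
$$
\Psi(x,\xi)=\rho-\tfrac12R+\varrho(\nu,J_0-2w\xi),
$$
where $J_0$ does not depend on $f$. In that case (1) and (B) give $\Psi\ge C^{-1}(1+|\xi|)$ and $|\nabla_x\Psi|\le C(1+|\xi|)$. So in both frames $\Psi$ is smooth and convex in $\xi$, and
$$
C^{-1}\le\Psi\le C(1+|\xi|),\qquad |\nabla_x\Psi|\le C\Psi. \tag{10}
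$$

Let $\kappa_{ij}$ denote the sectional curvatures in an orthonormal frame. In an eigenframe of $S$ we have $S_{11}=\frac12(\kappa_{12}+\kappa_{13}-\kappa_{23})$. By (A), the eigenvalues of $S$ and the function $w-1$ are smaller than $3/40$ in modulus. For a solution with $H>0$, (3) then gives
$$
\tfrac{37}{20}H\le Z\le\tfrac{43}{20}H,\qquad Z:=P\cdot B. \tag{11}
$$
We bound such a solution in three steps.

**Bound on $f$.** At a minimum of $f$ we have $0<H\le\operatorname{tr}K_0+f\operatorname{tr}B$, so $f\ge-C$. At a maximum, $df=0$ and $K\ge K_0+fB$. If $f$ is large there, then $K\ge f/2$, and so $\frac34f^2\le\Psi(x,0)$. Hence $|f|\le C$.

**Bound on $df$.** At a maximum of $|df|^2$ we have $f_{kl}f_l=0$ and $P^{ij}f_k\nabla_i\nabla_jf_k\le0$. Differentiating (9) along $\nabla f$ gives, at this point,
$$
f_kP^{ij}\nabla_kf_{ij}=Z|df|^2+f_kP\cdot(\nabla_kK_0+f\nabla_kB)-f_k\Psi_{x^k}.
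$$
Commuting derivatives costs at most $\frac1{20}(\operatorname{tr}P)|df|^2$. Therefore
$$
0\ge\tfrac{35}{20}H|df|^2-CH|df|-C\Psi|df| .
$$
By (3) and (10), $\Psi\le CH(1+|df|)^{1/2}$. Hence $|df|\le C$.

**Bound on $K$.** Work at a maximum of $H$, where $dH=0$ and $P\cdot\nabla^2H\le0$. The Laplacian of (9) is
$$
P\cdot\Delta K+|dH|^2-|\nabla K|^2=\Delta[\Psi(x,df)].
$$
On the right, the term quadratic in $\nabla^2f$ is nonnegative by convexity. The third-order term is bounded, because $\Delta\,df=-dH+O(1)$. The other terms are $O(H)$. Thus
$$
P\cdot\Delta K\ge-CH. \tag{12}
$$

On the other hand, the Ricci identities give
$$
\Delta\nabla^2f-\nabla^2\Delta f=\mathcal W(\nabla^2f)+O(1),
$$
where $\mathcal W(X)_{ij}=R_{ik}X_{kj}+R_{jk}X_{ki}-2R_{ikjl}X_{kl}$. Since $\nabla^2f=-K+O(1)$, it follows that
$$
\Delta K=\nabla^2H-HB+(\operatorname{tr}B)K+\mathcal W(K)+O(1).
$$
In an eigenframe of $K$, with eigenvalues $k_i$,
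$$
P\cdot\mathcal W(K)=-2\sum_{i<j}\kappa_{ij}(k_i-k_j)^2\le\tfrac1{10}(3|K|^2-H^2)\le\tfrac4{20}H^2 .
$$
Also $P\cdot K=2\Psi$ is bounded. Using (11), we find $P\cdot\Delta K\le-\frac{33}{20}H^2+CH$. Together with (12) this gives $H\le C$, and so $|K|\le C$.

By (3), equation (9) is now uniformly elliptic. Moreover $\sqrt{\sigma_2}$ is concave on the cone $H>|K|$. The Evans–Krylov theorem, which turns a $C^2$ bound for such an equation into a $C^{2,\alpha}$ bound, applies [15, Ch. 17]. Schauder estimates then bound all derivatives.

**Existence and uniqueness at fixed $\lambda$.** Restore $L$. The linearization of (2) in $K$ is
$$
D\mathcal C(k)=P\cdot k-V\cdot\operatorname{div}\hat k .
$$
We define
$$
\mathcal Af:=D\mathcal C(\mathcal Tf)=-L^2P\cdot\nabla^2f+2wV\cdot df+Zf,\qquad
Y:=D\mathcal C(wg)=2Hw+2V\cdot dw. \tag{13}
$$
Since $P>0$ and $Z>0$, the operator $\mathcal A$ is invertible and $\mathcal A^{-1}$ preserves positivity.

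Replace $(K_0,\Psi)$ by $(tK_0,\ t\Psi+(1-t)\sigma_2(B))$ for $0\le t\le1$. At $t=0$ the function $f=1$ is a solution. Convexity and (10) hold uniformly in $t$, and $H$ stays away from zero by (3). The set of solvable $t$ is open by invertibility and closed by the estimates. So (9) has a solution $f_\lambda$ with $H>0$.

The difference of two such solutions satisfies a homogeneous linear equation of the form (13), with $P$ replaced by $(P_1+P_2)/2$ and with a bounded drift. It vanishes by the maximum principle.

**The zero mode.** By (B) and (3), $|V\cdot dw|\le Hw/6$. With (11) and $|w-1|<3/40$ this gives
$$
0.7<\tfrac56\cdot\tfrac{37}{43}\le Y/Z\le\tfrac76\cdot\tfrac{43}{37}<1.36. \tag{14}
$$
Since $\mathcal A1=Z$, we obtain $\partial_\lambda f_\lambda=-\mathcal A^{-1}Y\le-0.7$. Hence $\langle f_\lambda\rangle$ vanishes for exactly one $\lambda$. Smooth dependence on the data follows from the implicit function theorem, and the lower bound on $E$ from (3).

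**Coverage.** Take any initial data with $H>0$ and $U>0$. Choose $L$ so small that $L^2|\sec g|<1/20$ and $12|d\log w|^2<U$, where $w=1+L^2R/4$. Put $d^3x=w\,d\mu$, define $a$ by (4), and set $\ell=L/a$. Then (5), (A) and (B) hold, and (7) supplies $\bar\pi$. In the normal frame $U=\sigma_2(K)$ on solutions. This completes the proof of Theorem 1. ∎

The symmetry $(K,j)\mapsto(-K,-j)$ shows that there is also exactly one contracting solution. There are no others, since $H^2\ge3U$. The constraint surface therefore has two sheets separated by a gap, which is the classical structure that the quantization in [2] presupposes.

On a flat Friedmann background with Hubble rate $h$, the operator is $\mathcal A=2h(3-\ell^2\Delta_x)$. The first-order potential is then of pure Yukawa type, with no oscillating part.

## 4. Lapse function & Hamiltonian flow

Let a dot denote the derivative in $\tau=\log a$. For $\dot g=2NK+\mathcal L_\beta g$ with $\beta=-NV$, integration by parts gives
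$$
\int\hat k\cdot\dot g=-2\int N\,D\mathcal C(k)
$$
for every symmetric $k$. Take $k=\mathcal Tf$ and use (6), then take $k=wg$. On a slice obeying (5) this yields
$$
\partial_\tau(w\sqrt\gamma)=\sqrt\gamma\,\big(\tfrac12\mathcal A^*N-2-w\big),\qquad
\partial_\tau\langle\log\sqrt\gamma\rangle=\frac{\int NY}{2\int w}-3, \tag{15}
$$
where the adjoint is taken with $d\mu$. The first identity does not use (5). So (4) and (5) are preserved exactly when, for some constant $c$,
$$
\mathcal A^*N=4+cw,\qquad \int NY=6\int w. \tag{16}
$$
An equivalent form of (16) is
$$
\int N\,D\mathcal C(k)=2\int\operatorname{tr}k\qquad\text{for all }k\in\mathcal N. \tag{17}
$$

**Positivity of the lapse.** Let $\mathcal A^*N_1=4$ and $\mathcal A^*N_2=w$. Both functions are nonnegative, by duality with $\mathcal A^{-1}$. Neither can vanish, because $\mathcal A^*N=-L^2P\cdot\nabla^2N\le0$ at a zero minimum.

Now $\int N_1Z=\int N_1\mathcal A1=4\operatorname{Vol}$. By (14),
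$$
\int N_1Y<5.44\operatorname{Vol}<5.55\operatorname{Vol}<6\int w .
$$
Hence (16) has the unique solution $N=N_1+cN_2$, with $c>0$. In particular $N>0$.

**Hamilton's equations.** Let $\Sigma$ be the expanding sheet of (2), restricted by (5). By Theorem 1 and (8), it has coordinates $(a,\bar\gamma,\bar\pi,F,p_F)$ and carries the one-form
$$
\int(\bar\pi\cdot\delta\bar\gamma+p_F\,\delta F)\,d^3x-E\,\delta\tau .
$$
Let $X$ be the Hamiltonian vector field of $-\int N\mathcal C$, with the lapse (16) held fixed. It is the Einstein evolution with lapse $N$ and shift $-NV$.

This evolution preserves $\mathcal C=0$ in the comoving frame, and it preserves $\mathcal C=J=0$ in the normal frame. By (15), $X$ is tangent to $\Sigma$ at these points, with $X\tau=1$. Its generator vanishes on $\Sigma$, so $X$ lies in the kernel of the symplectic form restricted to $\Sigma$. These two properties characterize the Hamiltonian flow of $E$.

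The number of variables is that of general relativity. In the comoving frame $(\bar\gamma,\bar\pi)$ are five unconstrained pairs, two for gravity and three for the fluid. In the normal frame they are five pairs subject to the three momentum constraints.

**Convexity.** In the normal frame, let $K'\in A+\mathcal N$ satisfy
$$
\operatorname{tr}K'\ge\sqrt{|K'|^2+2U}. \tag{18}
$$
The Cauchy–Schwarz inequality gives $P\cdot K'\ge2U=P\cdot K$. Apply (17) to $k=K'-K$. Since $N>0$, we get $2\int\operatorname{tr}K'\ge E$. So $E$ is the minimum of the linear functional $2\int\operatorname{tr}K'$ over $A+\mathcal N$ under the convex condition (18). It is therefore convex in $\bar\pi$.

**Evolution in the normal frame.** Take a smooth spacetime containing the slice, with Gaussian coordinates $-dt^2+g_t$ around it. A graph $t=u(\tau,x)$ moves with the lapse (16) when
$$
\partial_\tau u=N[\tau,u]\sqrt{1-|du|^2}. \tag{19}
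$$
Here $N[\tau,u]$ is defined for all nearby graphs, because (16) does not refer to $d^3x$.

The essential point is that $N$ is as regular as $u$. By the Gauss equation, the curvature of the graph is a smooth function of $(x,u,du,\nabla^2u)$. By the Codazzi equation, $\operatorname{div}P=-\operatorname{Ric}^{(4)}(n,\cdot)$ depends only on $(x,u,du)$, where $n$ is the unit normal. Hence $w$, $Y$ and all coefficients of
$$
\mathcal A^*N=-L^2\big[P\cdot\nabla^2N+2\operatorname{div}P\cdot dN+N\operatorname{div}\operatorname{div}P\big]+ZN
$$
are smooth functions of $(\tau,x,u,du,\nabla^2u)$.

Let $\|\cdot\|_m$ be the $W^{m,2}$ norm. Consider graphs that are bounded in $W^{6,2}$ and $C^2$-close to the initial one. Elliptic estimates and the Moser product inequalities give
$$
\|N[u]\|_m\le C_m(1+\|u\|_m)\quad(m\ge6),\qquad \|N[u]-N[v]\|_5\le C\|u-v\|_5. \tag{20}
$$

Define $u_{i+1}$ by solving the first-order equation (19), by characteristics, with $N[\tau,u_i]$ as a given coefficient. After $m$ differentiations, the only term with $m+1$ derivatives is a transport term, which is integrated by parts. For either direction of time,
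$$
\big|\partial_\tau\|u_{i+1}\|_m\big|\le C_m\big(1+\|u_{i+1}\|_m+\|u_i\|_m\big),
$$
$$
\big|\partial_\tau\|u_{i+1}-u_i\|_5\big|\le C\big(\|u_{i+1}-u_i\|_5+\|u_i-u_{i-1}\|_5\big).
$$
On a short interval independent of $m$, the iterates are bounded in every $W^{m,2}$ and converge in $W^{5,2}$. The limit is a smooth solution. The same difference estimate gives uniqueness and continuous dependence on the initial slice. If the coordinates are carried along the normals, (15) shows that (4) and (5) persist.

**Evolution in the comoving frame.** Write nearby slices as graphs over the particle labels. By the Gauss equation, (4) and (5) form a second-order equation and one scalar condition for the graph function and $q$. By the computation leading to (15), their linearization is equivalent to
$$
(N,c)\longmapsto\Big(\mathcal A^*N-cw,\ \int NY\Big).
$$
This map is invertible from $C^{2,\alpha}\times\mathbb R$ to $C^{\alpha}\times\mathbb R$, because $\int N_2Y>0$. The implicit function theorem and elliptic regularity give a unique smooth family of slices for nearby $a$. Its lapse solves (16) and so is positive.

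We have proved the following.

**Theorem 2.** *Take data as in Theorem 1.*

*(i) The lapse system (16) has a unique solution, and $N>0$. In the normal frame $E$ is convex in $\bar\pi$.*

*(ii) Suppose in addition that $J=0$ if the frame is normal. Then Hamilton's equations for $E$ are the Einstein equations with lapse $N$ and shift $-NV$. In any smooth development of the data, the initial slice belongs to a unique smooth local foliation obeying (4) and (5). The foliation extends to both sides, and $a$ increases to the future.*

The reduced Cauchy problem is therefore locally solvable in both directions whenever the Einstein–matter Cauchy problem is, for example in vacuum [16].

## 5. Screened slicing versus inverse mean curvature flow

The local condition of [2] is $\partial_0\sqrt\gamma=\partial_l(\sqrt\gamma\,\beta^l)$. Since $\partial_0\sqrt g=NH\sqrt g+\partial_l(\sqrt g\,\beta^l)$, it says that $NH=3\,\partial_0\log a$. This is the case $\ell=0$ of the normal frame, where (16) and (2) reduce to
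$$
N=\frac3H,\qquad E=2\int\sqrt{\tfrac32\big(|A|^2+2U\big)} .
$$
These are the lapse and the reduced energy of [2], up to normalization. Our assumption $U>0$ is exactly the condition that their radicand be positive for all momenta.

The effect of $\ell$ is visible in a flat Friedmann spacetime. Displace the slices by a small amount $\zeta/h$ in proper time. To first order,
$$
w\,d\mu_\gamma=(1+3\zeta-\ell^2\Delta_x\zeta)\,d^3x,
$$
and the normals have coordinate velocity $\nabla\zeta/(a^2h)$. Condition (5) says that this density is conserved along the normals. For a Fourier mode with wave number $k\ne0$ we get
$$
\frac{d\zeta_k}{d\log a}=\frac{k^2}{(3+\ell^2k^2)\,a^2h^2}\,\zeta_k .
$$
At $\ell=0$ this is the backward heat equation of [6, 7]. Over any finite expansion a mode grows by a factor $e^{\mathrm{const}\cdot k^2}$, so no Sobolev estimate can hold. For $\ell>0$ the rate is below $(\ell ah)^{-2}$ for all $k$. This bound is integrable in $\log a$ during de Sitter expansion, and a nonlinear statement holds there as well.

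Suppose the spacetime has an end $(0,\Omega_0)\times M$ with metric
$$
\Omega^{-2}\big(-h^{-2}d\Omega^2+\hat g_\Omega\big), \tag{21}
$$
where $h>0$ is constant and the Riemannian metrics $\hat g_\Omega$ are smooth up to $\Omega=0$. Friedrich proved that on a closed orientable 3-manifold, every $\hat g_0$ occurs for a vacuum solution with $\Lambda=3h^2$. He also proved that the solutions with such a smooth conformal boundary form an open set of Cauchy data [17].

**Theorem 3.** *Let $\ell^2|\sec\hat g_0|<1/20$. For every sufficiently small $s_0$, the normal-frame foliation that starts from $\Omega=s_0$ with $a=1/s_0$ exists for all $a\ge1/s_0$. It satisfies (A) and (B) and covers the whole future of the initial slice. As $a\to\infty$, $\gamma$ converges smoothly to a metric conformal to $\hat g_0$, up to a diffeomorphism.*

*Proof.* On the initial slice take $d^3x$ proportional to $w\,d\mu$, with the constant chosen so that (4) holds. Put $s=1/a$ and write the slices as $\Omega=s\,u(s,x)$. Then
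$$
\gamma=u^{-2}\big(\hat g_{su}-h^{-2}s^2\,du\otimes du\big),\qquad K^i{}_j=h\,\delta^i_j+O(s).
$$
The mixed tensor $K$ and the curvature of $\gamma$ are smooth functions of $(s,x,u,du,\nabla^2u)$ down to $s=0$.

Let $\hat n=n/\Omega$, and let hats denote quantities of the unphysical metric in (21). Then
$$
\operatorname{Ric}^{(4)}(n,\partial_i)=\Omega\,\widehat{\operatorname{Ric}}(\hat n,\partial_i)+2\hat\nabla^2\Omega(\hat n,\partial_i)
$$
for vectors $\partial_i$ tangent to the slice. So $\operatorname{div}P$ is a smooth function of $(s,x,u,du)$. Written with $\gamma$, the system (16) is therefore regular and uniformly elliptic at $s=0$.

At $s=0$ we have $P^i{}_j=2h\,\delta^i_j$, $Z=2h(2+w)$ and $Y=6hw$. The solution of (16) is then $N=1/h$, $c=2$, whatever $u$ is. Subtract this solution from (16) and divide by $s$. The function $\tilde N=(hN-1)/s$ solves a system with the same left side and with sources smooth in $(s,x,u,du,\nabla^2u)$. It therefore obeys (20), uniformly down to $s=0$.

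The equation of motion of the graph is $\partial_\tau\log\Omega=-hN\vartheta$, where $\vartheta=(1-s^2h^{-2}|du|^2)^{1/2}$. In terms of $u$ it reads
$$
\partial_s\log u=\vartheta\tilde N+\frac{\vartheta-1}{s}.
$$
This equation is regular at $s=0$ and has the structure of (19). The iteration of Section 4, started from $u=1$ at $s=s_0$, works on an interval whose length is independent of $s_0$. For small $s_0$ it reaches $s=0$, and $u$ stays $C^2$-close to 1.

Hence (A) persists, and $U=\sigma_2(K)=3h^2+O(s)$ gives (B). Since $N>0$ and $su\to0$, the slices foliate the future of the initial one. Finally, the normal curves satisfy $dx/ds=O(s)$ with all spatial derivatives, so the transported coordinates converge. ∎

The sign of the curvature of $\hat g_0$ plays no role. York's time, by contrast, already fails in an ever-expanding closed Friedmann universe with dust and $\Lambda>0$ that emerges from a big bang. There $dh/dt=a^{-2}-\rho_{\rm dust}/2$ changes sign, while $U=3h^2$ stays positive.

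## 6. Conclusions

The averaged logarithm of the metric determinant is an exact canonical time for general relativity, once the local volume element is tied to the scalar curvature by (5). The first-order potentials of [2] are replaced by the unique solution of a nonlinear elliptic equation, valid for all momenta on any closed 3-manifold. The reduced energy remains the total mean curvature, and the ill-posed forward evolution becomes well posed. With a perfect fluid as reference frame no constraint remains, so every value of the reduced variables obeying (A) and (B) gives a solution of the Einstein constraints.

The construction is an atlas, not a single global chart. Each choice of $\ell$ and $d^3x$ covers all momenta, but only the configurations obeying (A) and (B). Outside the setting of Theorem 3, a solution may leave its chart. The potentials belong to the new slicing and are not a resummation of those in [2]. The results are classical, and make no claim about the condensate of universes or the microwave background discussed there.
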